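\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}

\begin{document}

\title[Moments of arbitrary real order]{Weighted moments of Herglotz--Nevanlinna functions and generalized indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moments of real order, generalized indefinite strings, canonical systems}
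\subjclass[2020]{Primary 34A55, 34B20; Secondary 34L05, 44A60}

\begin{abstract}
We determine all absolute moments of real order of the spectral measure of a generalized indefinite string, and more generally its integrals against all even doubling weights, by explicit integrals of the coefficients. The formulas hold up to constants that do not depend on the string. We also show that the doubling condition cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}

The spectral measure $\rho$ of a generalized indefinite string \cite{EK16} has a finite moment of even order $2K$ exactly when the string starts with a discrete part that has sufficiently many terms. This is the main result of Eckhardt \cite[Theorem~2.4]{E}, obtained from a continued fraction expansion of the Weyl--Titchmarsh function $m$. For weights between $\lambda^{-2}$ and the constants, integrability criteria come from the estimates for $\im m(\I\eta)$ by Langer, Pruckner and Woracek \cite{LPW}, which were made sharp by Reiffenstein \cite{Re}. Measures of faster polynomial growth were classified on an integer scale by Langer and Woracek \cite{LW}. More is known for Krein strings: Kats \cite{Ka} treated moments of negative integer order, and Kotani \cite{Ko} used the positivity of the spectrum to obtain two-sided estimates for a class of convex scale functions.

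This article treats all real orders, and all even doubling weights, at infinity as well as at zero and without any assumption on the string. In the first section, we construct functions $x_n$ and $a_n$ from the coefficients by finitely many integrations and show in Theorem~\ref{thmMain} that, in particular,
\begin{align*}
\int_{\R\backslash\{0\}} |\lambda|^s d\rho(\lambda) \asymp \int a_n^{2n-s}\,\frac{dx_n}{x_n^2}, \qquad s\in\R,\quad 2n>s,
\end{align*}
with constants that depend only on $2n-s$. The construction is a Christoffel (or commutation) transformation in the tradition of \cite{Kr, Wi, KST}, and $a_n^2$ is a product of the kind that governs discreteness of the spectrum in \cite{RW, EK21}. What is new is that these functions control the spectral measure from both sides.

In the second section, we apply this to strings and extend Eckhardt's theorem to all real orders. We then prove that the doubling condition is necessary, and that the natural stronger statement, an estimate of the same kind for the distribution function of $\rho$, is false. We do not optimize numerical constants, and we do not separate the positive from the negative spectrum.

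\section{Weighted moments of Herglotz--Nevanlinna functions}

A Hamiltonian is a locally integrable function $H$ on an interval whose values are real, symmetric, non-negative $2\times2$ matrices. Its canonical system is
\begin{align}\label{eqnCS}
JF' & = zHF, & J & = \begin{pmatrix} 0 & 1 \\ -1 & 0\end{pmatrix}.
\end{align}
The Wronskian $F_1G_2-F_2G_1$ of two solutions is constant, and
\begin{align}\label{eqnLag}
\im(F_1^\ast F_2)' = \im z\cdot F^\ast HF.
\end{align}

Let $H$ be a Hamiltonian on $[0,\infty)$ with positive, non-integrable trace, such that $L=\int_0^\infty H_{22}\in(0,\infty]$. Let $\Theta$ and $Y$ be the solutions whose values at zero are the unit vectors $e_1$ and $e_2$. The Weyl function $m$ is defined on $\C\backslash\R$ by requiring that $\Psi^\ast H\Psi$ be integrable for $\Psi=\Theta-mY$. We use the following standard facts; see \cite{Rem, Wi, EK16}. The function $m$ is a Herglotz--Nevanlinna function, and by de Branges' theorem every such function arises in this way. The measure $\rho$ in its integral representation satisfies
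\begin{align}\label{eqnL}
\rho(\{0\}) = -\lim_{z\to0} zm(z) = 1/L.
\end{align}
Moreover, $m(z)=o(|z|)$ at infinity if $\int_0^tH_{22}>0$ for all $t>0$. Here and below, limits in $z$ are taken along the imaginary axis.

We call a Hamiltonian $H$ on an open interval $I=(t_-,t_+)$ \emph{admissible} if
\begin{align*}
0<x(t):=\int_{t_-}^t H_{22} < L:=\int_I H_{22}\leq\infty, \quad t\in I,
\end{align*}
and $x^\theta H_{11}$ is integrable near $t_-$ for some $\theta\in[0,1)$. Then $H_{12}$ is integrable near $t_-$ as well, because $2|H_{12}|\leq x^\theta H_{11}+x^{-\theta}H_{22}$. We set
\begin{align}\label{eqnHt}
c(t) & = \frac{2}{x(t)}\int_{t_-}^t xH_{12}, & M & = \begin{pmatrix} 0 & -x \\ 1/x & c \end{pmatrix}, & \tilde H & = M^\top HM,
\end{align}
and
\begin{align}\label{eqnuva}
u & = \frac1x-\frac1L, & v(t) & = \int_{t_-}^t \bigl(x^2H_{11}-2xcH_{12}+c^2H_{22}\bigr), & a & = \sqrt{uv}.
\end{align}
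Thus $\tilde H_{11}=-u'$ and $\tilde H_{22}=v'$, and $u$ maps $I$ onto $(0,\infty)$.

The \emph{successor} of $H$ is obtained from $\tilde H$ as follows. After a change of variable, we may assume that $t_+$ is finite. If $v$ is bounded, then $\tilde H$ is integrable near $t_+$ and we continue it by $\mathrm{diag}(0,1)$ on $[t_+,\infty)$. In either case, we then discard the initial interval, if there is one, on which $\int_{t_-}^t\tilde H_{22}$ vanishes.

\begin{lemma}\label{lemAdm}
If $H$ is admissible, then
\begin{align}\label{eqnApriori}
v(t)\leq 10\,x(t)^{2-\theta}\int_{t_-}^t x^\theta H_{11}, \quad t\in I,
\end{align}
and the successor of $H$ is admissible with $L=\infty$.
\end{lemma}

\begin{proof}
Write $E(t)$ for the integral in~\eqref{eqnApriori}. We have $\int_{t_-}^t x^2H_{11}\leq x^{2-\theta}E$, and hence $c^2\leq4x^{1-\theta}E$ by the Cauchy--Schwarz inequality. Integrating $v'\leq 2x^2H_{11}+2c^2x'$ gives~\eqref{eqnApriori}. It follows that $v^{\vartheta}\tilde H_{11}=v^\vartheta x'/x^2$ is integrable near $t_-$ whenever $1/(2-\theta)<\vartheta<1$. The other requirements hold by construction.
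\end{proof}

Given the Hamiltonian of $m$, let $H^{(0)}$ be its restriction to the interval where $0<\int_0^tH_{22}<L$. It is admissible with $\theta=0$. Let $H^{(n+1)}$ be the successor of $H^{(n)}$. The objects belonging to $H^{(n)}$ are denoted by $I_n$, $L_n$, $x_n$, $u_n$, $v_n$, $a_n$, and the index is dropped when $n$ is fixed. The next lemma expresses that each step multiplies the spectral measure by $\lambda^2$.

\begin{lemma}\label{lemSol}
For every $n\in\N_0$, the system with Hamiltonian $\tilde H^{(n)}$ on $I_n$ has solutions $\tilde\Psi$ (for non-real $z$) and $\tilde Y$ (for all $z$) with Wronskian one and the following properties:
\begin{enumerate}
\item[(i)] $\tilde Y$ and $\tilde\Psi+z^{2n+2}m\tilde Y$ are real entire in $z$ for each $t$.
\item[(ii)] $\tilde Y(t,0)=e_2$, and $\tilde Y(t,z)\to e_2$ locally uniformly in $z$ as $t\to t_-$.
\item[(iii)] For each $t$, the quotient $\tilde q=-\tilde\Psi_2/\tilde\Psi_1$ is a Herglotz--Nevanlinna function with $\tilde q(z)=u_n(t)z+o(|z|)$ as $z\to0$.
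\end{enumerate}
\end{lemma}

\begin{proof}
We use the following induction hypothesis. The system with Hamiltonian $H^{(n)}$ has solutions $\Psi$ and $Y$ with Wronskian one such that $Y$ and $\Psi+z^{2n}mY$ are real entire, $Y$ satisfies (ii), and $q=-\Psi_2/\Psi_1$ is a Herglotz--Nevanlinna function with $-zq(z)\to1/(L_n-x_n(t))$ as $z\to0$. For $n=0$ this holds by~\eqref{eqnL}, since $q$ is the Weyl function of $H(t+\,\cdot\,)$ and $Y=e_2$ on $[0,t_-]$.

Assume the hypothesis for $n$. From $x'=H_{22}$ and $(xc)'=2xH_{12}$ one checks that
\begin{align*}
T=\begin{pmatrix} 1+cz & xz \\ -z/x & 0\end{pmatrix} \quad\text{satisfies}\quad T'=zJ^{-1}\tilde HT-zTJ^{-1}H, \quad \det T=z^2.
\end{align*}
Hence $\tilde\Psi=T\Psi$ and $\tilde Y=z^{-2}TY$ are solutions for $\tilde H$ with Wronskian one. Solving the equation for $Y_1$ by variation of constants, we find
\begin{align*}
\tilde Y_2(t,z) & = -\frac{Y_1(t,z)}{zx(t)} = \frac{1}{x(t)}\int_{t_-}^t \exp\biggl(-z\int_\tau^tH_{12}\biggr)Y_2(\tau,z)\,dx(\tau).
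\end{align*}
This function is entire, equals one at $z=0$ and tends to one locally uniformly as $t\to t_-$. Now (i) and (ii) follow from
\begin{align}\label{eqnY1}
\tilde Y_1 & = x\biggl(\frac{Y_2-\tilde Y_2}{z}-c\tilde Y_2\biggr), & \tilde\Psi+z^{2n+2}m\tilde Y & = T(\Psi+z^{2n}mY).
\end{align}
Property (iii) follows from $-1/\tilde q=x^2q-xc-x/z$.

It remains to verify the hypothesis for $n+1$. Where $v=0$ we have $\tilde Y=e_2$, so discarding this interval preserves (ii). On $I_n$ we have $z\tilde q(z)\to0$, as required by $L_{n+1}=\infty$. If $\tilde H$ is continued beyond $t_+$, we continue both solutions. By (iii), the measure of $-1/\tilde q$ has mass $1/u$ at zero, so that $|\tilde q(z)|\leq u|z|^2/|\im z|$. As $u\to0$ at $t_+$, we get $\tilde\Psi_2(t_+,z)=0$. Therefore $\tilde q=0$ on $[t_+,\infty)$, which completes the induction.
\end{proof}

We now fix $n$ and let $\mu$ be the restriction of $\lambda^{2n}d\rho(\lambda)$ to $\R\backslash\{0\}$. With $\tilde Y=(-zQ,P)^\top$ and $\beta=\tilde H_{12}$, the system becomes
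\begin{align}\label{eqnPQ}
P' & = z\beta P-z^2|u'|Q, & Q' & = v'P-z\beta Q, & \beta^2 & \leq|u'|v'.
\end{align}
Here $P\to1$ and $Q\to0$ as $t\to t_-$, while $P(t,0)=1$ and $Q(t,0)=v(t)$.

\begin{lemma}\label{lemInt}
At every point of $I_n$ one has
\begin{align}\label{eqnInt}
\int P^2d\mu & \leq u, & \int\lambda^2Q^2d\mu & \leq v, & \int Q^2d\mu & \geq uv^2.
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eqnLag}, the quotient $r=zQ/P$ is a Herglotz--Nevanlinna function. Since the Wronskian is one, $F=-\tilde Y_2\tilde\Psi_2$ satisfies $-1/F=r-1/\tilde q$. So $F$ is a Herglotz--Nevanlinna function with $F(z)=uz+o(|z|)$ at zero. It differs from $z^{2n+2}P^2m$ by a real entire function, and hence its measure is $\lambda^2P^2d\mu$ by Stieltjes inversion. The first inequality follows by letting $\eta\to0$ in
\begin{align*}
\int\frac{\lambda^2P^2}{\lambda^2+\eta^2}\,d\mu\leq\frac{\im F(\I\eta)}{\eta}.
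\end{align*}

If $v=0$, then $Q=0$ and we are done. Otherwise, $G=-\tilde Y_1\tilde\Psi_1$ satisfies $-1/G=\tilde q-1/r$ and is, in the same way, a Herglotz--Nevanlinna function with measure $\lambda^4Q^2d\mu$. Near zero,
\begin{align*}
-\frac{1}{r(z)}=-\frac1{vz}+d_0+d_1z+\OO(|z|^2),
\end{align*}
where $d_0$ is real and $d_1\geq0$, because removing the pole leaves a Herglotz--Nevanlinna function. Thus $G(z)=vz+v^2d_0z^2+d z^3+o(|z|^3)$ with $d=v^3d_0^2+v^2(d_1+u)\geq uv^2$. If $b_G\geq0$ is the coefficient of $z$ in the integral representation of $G$, then
\begin{align*}
b_G+\int\frac{\lambda^4Q^2}{\lambda^2+\eta^2}\,d\mu=\frac{\im G(\I\eta)}{\eta}=v-d\eta^2+o(\eta^2).
\end{align*}
Monotone convergence gives $b_G+\int\lambda^2Q^2d\mu=v$. Subtracting the two identities, dividing by $\eta^2$ and letting $\eta\to0$ once more gives $\int Q^2d\mu=d$.
\end{proof}

To turn these inequalities into estimates for $\mu$, we need pointwise bounds for $P$ and $Q$. Such bounds hold as soon as $a$ decays at a definite rate towards $t_-$.

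\begin{lemma}\label{lemPoint}
Let $\eps\in(0,1/2]$, $\alpha>0$ and $t\in I_n$ be such that $a(\tau)u(\tau)^\eps\leq\alpha u(t)^\eps$ for all $\tau\leq t$. Then
\begin{align}\label{eqnUp}
\mu\bigl(\{|\lambda|\leq1/(4\alpha)\}\bigr)\leq\E^{1/\eps}u(t).
\end{align}
If the assumption holds with $\alpha=2a(t)$, then also
\begin{align}\label{eqnLow}
\mu\bigl(\{|\lambda|\leq2/a(t)\}\bigr)>\E^{-29/\eps}u(t).
\end{align}
\end{lemma}

\begin{proof}
The assumption says that $v\leq\bar v:=\alpha^2u(t)^{2\eps}u^{-1-2\eps}$ on $(t_-,t]$. Integration by parts gives $\int_{t_-}^tu^{1+\eps}v'\leq\alpha^2u(t)^\eps(1+2\eps)/\eps$. Therefore
\begin{align}\label{eqnCoef}
\int_{t_-}^t\bar v|u'| & = \frac{\alpha^2}{2\eps}, & \int_{t_-}^t|\beta| & \leq\biggl(\int_{t_-}^t\frac{|u'|}{u^{1+\eps}}\int_{t_-}^tu^{1+\eps}v'\biggr)^{1/2}\leq\frac{3\alpha}{2\eps}.
\end{align}
Fix a real $z=\lambda$, put $B(\tau)=|\lambda|\int_{t_-}^\tau|\beta|$ and let $N(\tau)$ be the supremum of $\E^{-B}|P|$ over $(t_-,\tau]$. Variation of constants in~\eqref{eqnPQ} yields
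\begin{align}\label{eqnGron}
\E^{-B}|Q| & \leq vN, & N(\tau) & \leq1+\lambda^2\int_{t_-}^\tau Nv|u'|.
\end{align}
By Gronwall's inequality and~\eqref{eqnCoef},
\begin{align}\label{eqnQ}
|Q(t,\lambda)|\leq\E^{14/\eps}v(t), \quad |\lambda|\leq4/\alpha.
\end{align}
According to~\eqref{eqnInt}, the set $\{|\lambda|>2/a\}$ contributes at most $a^2v/4=uv^2/4$ to $\int Q^2d\mu$, so its complement contributes at least $3uv^2/4$. For $\alpha=2a(t)$, this and~\eqref{eqnQ} prove~\eqref{eqnLow}.

Now let $|\lambda|\leq1/(4\alpha)$. By~\eqref{eqnGron}, we have $P>0$ and $|Q/P|<4\bar v$ near $t_-$. Consider the largest initial subinterval of $(t_-,t]$ on which both inequalities hold. There $R=Q/P$ satisfies
\begin{align*}
|R'|=\bigl|v'-2\lambda\beta R+\lambda^2|u'|R^2\bigr|\leq2v'+32\lambda^2\bar v^2|u'|.
\end{align*}
Integrating and using $u\bar v\leq\alpha^2$, we obtain
\begin{align*}
|R| & \leq\Bigl(2+\frac{2}{1+4\eps}\Bigr)\bar v, & |\log P| & \leq|\lambda|\int_{t_-}^t|\beta|+4\lambda^2\int_{t_-}^t\bar v|u'|\leq\frac1{2\eps}.
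\end{align*}
By continuity, the subinterval is all of $(t_-,t]$. Hence $P(t,\lambda)^2\geq\E^{-1/\eps}$, and~\eqref{eqnUp} follows from the first inequality in~\eqref{eqnInt}.
\end{proof}

We next regard $a$ as a function of $u$ and compare it with the decreasing rearrangement of $1/|\lambda|$ with respect to $\mu$. For $w>0$, let $t(w)$ be the largest $t$ with $u(t)=w$ and put
\begin{align*}
f(w) & = a(t(w)), & b(w) & = \inf\bigl\{\sigma>0 \,\big|\, \mu(\{|\lambda|<1/\sigma\})\leq w\bigr\}.
\end{align*}
For a non-negative function $h$ on $(0,\infty)$, we write
\begin{align*}
h_\eps(w)=\sup_{y\geq w}\,(y/w)^\eps h(y)\in[0,\infty].
\end{align*}

\begin{proposition}\label{propEnv}
Let $\eps\in(0,1/2]$ and $\kappa=\E^{29/\eps}$. Then for all $w>0$,
\begin{align}\label{eqnEnv}
b(\kappa w) & \leq4f_\eps(w), & f_\eps(w) & \leq4b_\eps(w/\kappa).
\end{align}
\end{proposition}

\begin{proof}
Since $a(\tau)\leq f(u(\tau))$, Lemma~\ref{lemPoint} applies at $t(w)$ with every positive $\alpha\geq f_\eps(w)$. The first inequality thus follows from~\eqref{eqnUp}.

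For the second, assume first that $0<f_\eps(w)<\infty$ and pick $y\geq w$ with $(y/w)^\eps f(y)\geq f_\eps(w)/2$. Then $f_\eps(y)\leq(w/y)^\eps f_\eps(w)\leq2f(y)$. So~\eqref{eqnLow} applies at $t(y)$ and gives $b(y/\kappa)\geq f(y)/2$. Consequently,
\begin{align*}
b_\eps(w/\kappa)\geq(y/w)^\eps b(y/\kappa)\geq f_\eps(w)/4.
\end{align*}
It remains to show that $f_\eps(w)$ is finite whenever $b_\eps(w/\kappa)$ is. Put $\delta=\min(\eps,(1-\theta)/2)$. By~\eqref{eqnApriori}, the function $f_\delta$ is finite everywhere, so the case just treated gives $f(y)\leq4b_\delta(\E^{-29/\delta}y)$ for all $y$. If $b_\eps(w/\kappa)$ is finite, then $b(y)=\OO(y^{-\eps})$ as $y\to\infty$. The same bound then holds for $b_\delta$, and hence for $f$.
\end{proof}

For $p\geq0$, let $\cW_p$ be the class of non-decreasing functions $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(k\sigma)\leq k^p\Phi(\sigma)$ for all $k\geq1$ and $\sigma>0$. Such functions are continuous on $(0,\infty)$, and we put $\Phi(\infty)=\sup\Phi$. The following is our main result.

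\begin{theorem}\label{thmMain}
There is an absolute constant $C$ such that for every Herglotz--Nevanlinna function $m$, every $n\in\N_0$, every $p\geq0$ and every $\Phi\in\cW_p$,
\begin{align}\label{eqnMain}
\frac{1}{C^{1+p}}\int_{I_n}\Phi(a_n)\frac{dx_n}{x_n^2}\leq\int_{\R\backslash\{0\}}\lambda^{2n}\Phi\biggl(\frac1{|\lambda|}\biggr)d\rho(\lambda)\leq C^{1+p}\int_{I_n}\Phi(a_n)\frac{dx_n}{x_n^2}.
\end{align}
Moreover, the middle integral converges at infinity (respectively, at zero) if and only if the outer integral converges at the left (respectively, right) endpoint of $I_n$.
\end{theorem}

\begin{proof}
The outer integral equals $\int_0^\infty\Phi(f(w))dw$ and the middle one equals $\int_0^\infty\Phi(b(w))dw$. Let $\eps=1/(2+2p)$ and let $h$ be $f$ or $b$. In both cases $h(w)/\sqrt w$ is non-increasing, so that $h_\eps(w)\leq\sup_{j\in\N_0}2^{1+j\eps}h(2^jw)$. As $\eps p\leq1/2$, this gives
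\begin{align*}
\int_0^\infty\Phi(h_\eps(w))dw\leq\sum_{j=0}^\infty2^{p+j/2}\int_0^\infty\Phi(h(2^jw))dw\leq2^{p+2}\int_0^\infty\Phi(h(w))dw.
\end{align*}
By Proposition~\ref{propEnv}, each of the two integrals is therefore at most $\kappa4^p2^{p+2}\leq\E^{61(1+p)}$ times the other. This proves~\eqref{eqnMain}.

For the last claim, note that $a_n\to0$ at the left endpoint by~\eqref{eqnApriori}, that $dx_n/x_n^2$ is finite near the right endpoint, and that $\mu$ is finite near zero. The statement about infinity thus follows by applying~\eqref{eqnMain} to $\Phi(\min(\sigma,1))$. Next consider $\Phi(\sigma)\min(\sigma,1)^{2n+2}$, which lies in $\cW_{p+2n+2}$ and differs from $\Phi$ by a bounded function. For this function the middle integral converges at infinity, and so the outer one converges at the left endpoint. Applying~\eqref{eqnMain} to it gives the statement about zero.
\end{proof}

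The choice $\Phi(\sigma)=\sigma^{2n-s}$ gives the formula in the introduction. For $s\geq-2$ one can choose $n$ with $0<2n-s\leq2$, so the constants are then independent of $s$ as well. The freedom in $n$ also allows weights that are not monotone.

\begin{corollary}\label{corDoub}
Let $g$ be a positive Borel function on $(0,\infty)$ and $n\in\N_0$ be such that $g(\sigma)\leq4^ng(\tau)$ whenever $1/2\leq\sigma/\tau\leq2$. Then
\begin{align*}
\int_{\R\backslash\{0\}}g(|\lambda|)d\rho(\lambda)\asymp\int_{\{a_n>0\}}a_n^{2n}g(1/a_n)\frac{dx_n}{x_n^2},
\end{align*}
with constants that depend only on $n$. Convergence at infinity and at zero corresponds to convergence at the left and right endpoint of $I_n$, respectively.
\end{corollary}

\begin{proof}
Interpolating $\log g$ linearly in $\log\sigma$ between the integer powers of two changes $g$ by a factor of at most $4^n$. After this change, $\Phi(\sigma)=\sigma^{2n}g(1/\sigma)$, with $\Phi(0)=0$, belongs to $\cW_{4n}$.
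\end{proof}

\begin{remark}
On $I_0\cap I_n$, the recursion can be solved by determinants. Write $Y=\sum_jz^jY^{[j]}$ for the solution of the original system, and let $G_k(t)$ be the determinant of the matrix with entries $\int_0^t(Y^{[i]})^\top HY^{[j]}$, $0\leq i,j<k$, where $G_0=1$. Then
\begin{align*}
x_n & = G_{n+1}/G_n, & v_n & = G_{n+2}/G_{n+1}.
\end{align*}
Indeed, these entries are the Taylor coefficients of
\begin{align*}
K(z,\zeta)=\frac{Y_1(\zeta)Y_2(z)-Y_1(z)Y_2(\zeta)}{z-\zeta}.
\end{align*}
At each step $K(0,0)=x$, and by~\eqref{eqnY1} the kernel formed from $\tilde Y$ satisfies $z\zeta\tilde K(z,\zeta)=K(z,\zeta)-K(z,0)K(0,\zeta)/x$. So each step replaces the coefficient matrix by a Schur complement.
\end{remark}

For orders between $-2$ and $0$, the function $a_0$ can be replaced by a simpler one. This range is covered by Reiffenstein's estimates \cite{Re}. We derive the criterion from Theorem~\ref{thmMain} in the form needed later.

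\begin{corollary}\label{corDet}
Let $0<p<2$, suppose that $x(t)=\int_0^tH_{22}>0$ for all $t>0$, and put $D(t)=\det\int_0^tH$. Then $\int_{|\lambda|\geq1}|\lambda|^{-p}d\rho$ is finite if and only if $\int D^{p/2}x^{-2}dx$ converges at zero.
\end{corollary}

\begin{proof}
By Theorem~\ref{thmMain}, the first condition means that $\int(v/x)^{p/2}x^{-2}dx$ converges at zero, where $v=v_0$. We claim that
\begin{align}\label{eqnDv}
\frac{v(t)}{10\,x(t)}\leq D(t)\leq9\,x(t)\int_0^t\frac{dv}{x^2}, \quad t\in I_0.
\end{align}
Fix $t$. The quotient $D(t)/x(t)$ is the minimum of $\int_0^t\mathbf b^\top H\mathbf b$ over all constant vectors $\mathbf b=(1,-\gamma)^\top$. Replacing $H$ by $S^\top HS$, where $S$ has columns $\mathbf b$ and $e_2$, changes $c$ to $c-\gamma x$ and leaves $x$ and $v$ unchanged. So the first inequality is~\eqref{eqnApriori} with $\theta=0$ and the minimizing $\mathbf b$. For the second, take $\mathbf a=(1,-c/x)^\top$ and $\mathbf b=\mathbf a(t)$. Then $\mathbf a^\top H\mathbf a=v'/x^2$ and
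\begin{align*}
(\mathbf a+\mathbf b)^\top H(\mathbf a+\mathbf b)=4\,\mathbf a^\top H\mathbf a+\bigl(x|\mathbf a-\mathbf b|^2\bigr)'.
\end{align*}
Integration gives $\|\mathbf a+\mathbf b\|\leq2\|\mathbf a\|$ in the $H$-weighted $L^2$ seminorm on $(0,t)$. Hence $\|\mathbf b\|\leq3\|\mathbf a\|$, which proves~\eqref{eqnDv}.

One implication is now immediate. For the other, regard $D$ and $v$ as functions of $x$. By~\eqref{eqnDv} we have $D(x)\leq36\sum_{j\geq0}2^jv(2^{-j}x)/(2^{-j}x)$, so that for small $\delta>0$,
\begin{align*}
\int_0^\delta D^{p/2}\frac{dx}{x^2}\leq6^p\sum_{j=0}^\infty2^{j(p/2-1)}\int_0^\delta\Bigl(\frac vx\Bigr)^{p/2}\frac{dx}{x^2}.
\end{align*}
The series converges because $p<2$.
\end{proof}

\section{Generalized indefinite strings with finite moments}

A generalized indefinite string $(L,\omega,\dip)$ consists of a length $L\in(0,\infty]$, a real distribution $\omega\in H^{-1}_{\loc}[0,L)$ and a non-negative Borel measure $\dip$ on $[0,L)$. Its Weyl--Titchmarsh function is $m(z)=\psi'(z,0-)/(z\psi(z,0))$, where $\psi$ is the Weyl solution of
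\begin{align}\label{eqnString}
-f''=z\,\omega f+z^2\dip f;
\end{align}
see \cite{EK16}. The measure $\rho$ of $m$ is the spectral measure. Let $\Wr\in L^2_{\loc}[0,L)$ be the normalized anti-derivative of $\omega$, defined by $\omega(h)=-\int_0^L\Wr h'$, and put
\begin{align*}
\varsigma(x) & = x+\int_0^x\Wr^2+\dip([0,x)), & \xi(t) & = \sup\{x\in[0,L)\,|\,\varsigma(x)\leq t\}.
\end{align*}
By \cite[Section~6]{EK16}, the function $m$ is the Weyl function of the Hamiltonian
\begin{align}\label{eqnHString}
H=\begin{pmatrix}1-\xi' & \xi'\,\Wr\circ\xi \\ \xi'\,\Wr\circ\xi & \xi'\end{pmatrix}
\end{align}
on $[0,\infty)$. Theorem~\ref{thmMain} and Corollary~\ref{corDoub} therefore determine the integral of every even doubling weight in terms of $L$, $\Wr$ and $\dip$. To write out the case $n=0$, we set
\begin{align*}
\Omega(x) & = x\Wr(x)-\frac2x\int_0^xy\Wr(y)dy, \\
A(x) & = \biggl(\frac1x-\frac1L\biggr)^{1/2}\biggl(\int_0^x\Omega(y)^2dy+\int_{[0,x)}y^2d\dip(y)\biggr)^{1/2}.
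\end{align*}
If $\omega$ is a measure, then $\Omega(x)=x^{-1}\int_{[0,x)}y^2d\omega(y)$ almost everywhere.

\begin{theorem}\label{thmNeg}
For every generalized indefinite string and every $\Phi\in\cW_p$,
\begin{align}\label{eqnNeg}
\frac1{C^{1+p}}\int_0^L\Phi(A(x))\frac{dx}{x^2}\leq\int_{\R\backslash\{0\}}\Phi\biggl(\frac1{|\lambda|}\biggr)d\rho(\lambda)\leq C^{1+p}\int_0^L\Phi(A(x))\frac{dx}{x^2}.
\end{align}
In particular, for every $p>0$, the moment of order $-p$ of $\rho|_{\R\backslash\{0\}}$ exists if and only if $A(x)^p/x^2$ is integrable over $(0,L)$.
\end{theorem}

\begin{proof}
For the Hamiltonian~\eqref{eqnHString} one has $x_0=\xi$. Substituting in~\eqref{eqnuva} gives $a_0(t)=A(\xi(t))$ unless $\xi(t)$ is one of the countably many atoms of $\dip$. So the claim is the case $n=0$ of Theorem~\ref{thmMain}.
\end{proof}

For powers at infinity, the recursion can be bypassed altogether. Put $\ell_0=0$. As long as $\omega$ and $\dip$ both vanish on some interval $(\ell_j,\ell_j+\delta)$, let $(\ell_j,\ell_{j+1})$ be the largest such interval. If this process reaches $L$ or never stops, then all moments of non-negative order exist by \cite[Section~2]{E}. So suppose that it stops at $\ell=\ell_N<L$, where $N\in\N_0$, and set
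\begin{align*}
k=N+\#\{j\in\{1,\ldots,N\}\,|\,\dip(\{\ell_j\})\neq0\}.
\end{align*}
In this notation, \cite[Theorem~2.4]{E} says that the moment of order $2K$, $K\in\N_0$, exists if and only if $K<k$. The orders between $2k-2$ and $2k$ depend on the string immediately to the right of $\ell$. If $\ell=0$ or $\dip(\{\ell\})\neq0$, we put, for small $y>0$,
\begin{align}\label{eqnD1}
D(y)=y\biggl(\int_\ell^{\ell+y}\Wr^2+\dip((\ell,\ell+y))\biggr)-\biggl(\int_\ell^{\ell+y}\Wr\biggr)^2.
\end{align}
Otherwise, let $\Wr_0$ be the value of $\Wr$ on $(\ell_{N-1},\ell)$, let $X(y)$ be the supremum of all $x\in[\ell,L)$ with $\int_\ell^x(\Wr-\Wr_0)^2+\dip((\ell,x))\leq y$, and put
\begin{align}\label{eqnD2}
D(y)=y\,(X(y)-\ell)-\biggl(\int_\ell^{X(y)}(\Wr-\Wr_0)\biggr)^2.
\end{align}

\begin{theorem}\label{thmPos}
In this situation, let $s\in\R$. Then $\int_{|\lambda|\geq1}|\lambda|^sd\rho(\lambda)$ is finite if and only if either $s\leq2k-2$, or $2k-2<s<2k$ and
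\begin{align}\label{eqnPos}
\int_0^\delta D(y)^{k-s/2}\,\frac{dy}{y^2}<\infty \quad\text{for some }\delta>0.
\end{align}
\end{theorem}

\begin{proof}
By the quoted theorem and the integrability of $(1+\lambda^2)^{-1}$, we may assume that $p=2k-s$ lies in $(0,2)$. Put $t_\ast=\varsigma(\ell)+\dip(\{\ell\})$. The interval $(\dip(\{0\}),t_\ast)$ splits into $k$ subintervals on which $H=\zeta_j\zeta_j^\top$ is constant. The vector $\zeta_j$ is parallel to $(\Wr,1)^\top$ for a gap of the string and equals $e_1$ for an atom of $\dip$. With $\zeta_0=e_1$, consecutive vectors are linearly independent. Across the $j$-th subinterval, of length $l_j$, the solution $Y$ increases by $zl_j(\zeta_j^\top Y)J^{-1}\zeta_j$. Starting from $Y=e_2=J^{-1}\zeta_0$, we see by induction that $Y(t_\ast,\cdot\,)$ is a polynomial of degree $k$ whose leading coefficient is parallel to $J^{-1}\zeta_k$.

Let $S$ be the identity matrix in case~\eqref{eqnD1} and $S=\bigl(\begin{smallmatrix}0&-1\\1&\Wr_0\end{smallmatrix}\bigr)$ in case~\eqref{eqnD2}. Then $\det S=1$ and $S^\top\zeta_k$ is parallel to $e_1$. Put $\hat Y=S^{-1}Y(t_\ast,\cdot\,)$ and $\hat\Psi=S^{-1}\Psi(t_\ast,\cdot\,)$. Since $S^{-1}J^{-1}=J^{-1}S^\top$, the polynomial $\hat Y_2$ has degree $k$ and $r=-\hat Y_1/\hat Y_2$ is $\OO(1/|z|)$ at infinity. By~\eqref{eqnLag}, $r$ is a Herglotz--Nevanlinna function.

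The quotient $q=-\hat\Psi_2/\hat\Psi_1$ is the Weyl function of $\hat H=S^\top H(t_\ast+\,\cdot\,)S$. By the choice of $\ell$ and $t_\ast$, it is not constant and $y=\int_0^t\hat H_{22}$ is positive for $t>0$. In particular, $q(z)=o(|z|)$ at infinity. From~\eqref{eqnHString} we get $\det\int_0^t\hat H=D(y)$ for all small $y$ outside a countable set. By Corollary~\ref{corDet}, condition~\eqref{eqnPos} thus says that $|\lambda|^{-p}$ is integrable at infinity with respect to the measure of $q$.

As in the proof of Lemma~\ref{lemInt}, the function $F=-\hat Y_2\hat\Psi_2=q/(1-rq)$ is a Herglotz--Nevanlinna function with measure $\hat Y_2^2d\rho$. Note that $F/q\to1$ at infinity. It remains to show that $|\lambda|^{-p}$ is integrable at infinity for the measure of $F$ if and only if it is for that of $q$. For $h\in\{F,q\}$, this integrability is equivalent to
\begin{align}\label{eqnKac}
\int_1^\infty\im h(\I\eta)\,\eta^{-p}d\eta<\infty
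\end{align}
by Tonelli's theorem, which is a classical observation of Kac \cite{KK}. Suppose that~\eqref{eqnKac} holds for one of the two functions. Because $|h'(\I\eta)|\leq\im h(\I\eta)/\eta$, this function is $\OO(1+\eta^{p-1})$, and hence so is the other. Then $F-q=rFq=\OO(\eta^{-1}+\eta^{2p-3})$, which is integrable against $\eta^{-p}$ on $[1,\infty)$. So~\eqref{eqnKac} holds for both functions.
\end{proof}

For example, let $L=\infty$, $\dip=0$ and $\Wr(x)=\max(x-1,0)^\gamma$ with $\gamma>0$. Then $k=1$ and $D(y)$ is a multiple of $y^{(2\gamma+2)/(2\gamma+1)}$. Hence the moment of order $s\geq0$ exists exactly when $s<1/(1+\gamma)$.

It is natural to ask whether~\eqref{eqnNeg} extends to all non-decreasing $\Phi$, at least if one allows constants inside $\Phi$. This would determine $\rho([-r,r])$ up to constant factors in the value and in $r$. Our last result shows that the answer is negative even for Krein strings.

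\begin{proposition}\label{propSharp}
1. Let $\Phi$ be non-decreasing with $\Phi(0)=0$. If the upper estimate in~\eqref{eqnNeg} holds for all strings with some constant $B$ in place of $C^{1+p}$, then $\Phi(2\sigma)\leq B\Phi(\sigma)$ for all $\sigma>0$. In particular, the constant in~\eqref{eqnNeg} has to grow exponentially with $p$.

2. For every $B\geq1$ there are strings $(\infty,\omega,0)$ and $(\infty,\tilde\omega,0)$, with non-negative measures $\omega/2\leq\tilde\omega\leq2\omega$, whose spectral measures satisfy
\begin{align*}
\tilde\rho([-1,1])>B\rho([-B,B]).
\end{align*}
Consequently, there is no constant $B_0$ such that
\begin{align}\label{eqnFalse}
\frac1{B_0}\int_0^L\Phi(A/B_0)\frac{dx}{x^2}\leq\int_{\R\backslash\{0\}}\Phi\biggl(\frac1{|\lambda|}\biggr)d\rho(\lambda)\leq B_0\int_0^L\Phi(B_0A)\frac{dx}{x^2}
\end{align}
holds for all strings and all non-decreasing $\Phi$ with $\Phi(0)=0$.
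\end{proposition}

\begin{proof}
Let $\delta_x$ be the unit point mass at $x$. The string $(\infty,2\sigma\delta_1,0)$ has $\rho=\delta_{1/(2\sigma)}$. Its function $A$ vanishes on $(0,1]$ and equals $2\sigma\sqrt{x-1}/x\leq\sigma$ for $x>1$. This proves the first part.

For $0<\gamma<1/2$ and $l>1$, consider the string $(\infty,\omega_\gamma,0)$ with
\begin{align*}
\omega_\gamma=\gamma\delta_1+\frac{\gamma(1-\gamma)}{x^2}\mathbf 1_{(1,l)}(x)\,dx+\frac{1-\gamma}{l}\delta_l.
\end{align*}
Its spectral measure $\rho_\gamma$ is discrete. The atoms are those $\lambda$ for which the solution $\phi$ of~\eqref{eqnString} with $\phi(0)=0$ and $\phi'(0)=1$ is constant beyond $l$, and their masses are $1/\int\phi'^2$. These eigenfunctions satisfy $\int\phi'^2=\lambda\int\phi^2d\omega_\gamma$ and are orthogonal with respect to both quadratic forms. One checks directly that $\phi(x)=\min(x,x^{1-\gamma},l^{1-\gamma})$ is an eigenfunction for $\lambda=1$. Thus
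\begin{align}\label{eqnMass}
\frac1{\rho_\gamma(\{1\})}=1+\frac{(1-\gamma)^2}{1-2\gamma}\bigl(l^{1-2\gamma}-1\bigr).
\end{align}
Now fix $\gamma<1/(5B)$. If $\rho_\gamma$ had a second atom in $[-B,B]$, then some non-trivial combination $f$ of two eigenfunctions would vanish at $l$. By Hardy's inequality,
\begin{align*}
\int_0^lf'^2\leq B\int f^2d\omega_\gamma\leq B\gamma\biggl(f(1)^2+\int_0^l\frac{f(x)^2}{x^2}dx\biggr)\leq5B\gamma\int_0^lf'^2,
\end{align*}
which is impossible. Hence $\rho_\gamma([-B,B])=\rho_\gamma(\{1\})$. We have $\omega_\gamma/2\leq\omega_{2\gamma}\leq2\omega_\gamma$, whereas $\rho_{2\gamma}(\{1\})/\rho_\gamma(\{1\})\to\infty$ as $l\to\infty$ by~\eqref{eqnMass}. So $\omega=\omega_\gamma$ and $\tilde\omega=\omega_{2\gamma}$ have the required properties for large $l$.

Finally, these strings satisfy $\tilde A\leq2A$. Applied to indicator functions, \eqref{eqnFalse} would therefore give $\tilde\rho([-1,1])\leq B_0^2\rho([-2B_0^2,2B_0^2])$, which fails when $B\geq2B_0^2$.
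\end{proof}

\end{document}
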